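\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\aho}{a_{\rm ho}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{Condensate fraction of harmonically trapped bosons:\\
Complete fourth order and leading logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the condensate fraction of $N$ weakly-interacting bosons in an
isotropic harmonic trap through fourth order in the inverse oscillator
length, for every $N$. The three- and four-body coefficients of the fourth
power of the scattering length, which Daily, Yin and Blume left open, are
reduced to explicit convergent series. Their values are approximately
$-1.891$ and $-0.558$. All finite-range corrections through this order are
obtained in closed form. They involve the effective range and one further
free-space two-body parameter, and they include a three-body term that is
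absent from the earlier expression. Lastly, we show that the three-body
scattering hypervolume first enters at fifth order, together with a
universal logarithm, and we determine both coefficients analytically.
\end{abstract}
\maketitle

\section{Introduction}

The depletion of a dilute homogeneous Bose gas with density $\rho$ and
scattering length $a$ is, to leading order,
$8\sqrt{\rho a^3}/(3\sqrt\pi)$~\cite{bogo,lhy}. This prediction has been
confirmed experimentally~\cite{lopes}. At higher orders the condensate
fraction is sensitive to the shape of the potential~\cite{bhh}.
Tan~\cite{tan} showed that it depends on a two-body parameter $u_0$ that
does not appear in the energy. He also defined the three-body scattering
hypervolume $D$, which accompanies Wu's logarithm~\cite{wu} in the energy.

For $N$ bosons in an isotropic harmonic trap, the natural expansion
parameter is $x=a/\aho$, where $\aho$ is the oscillator length. The energy
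has been expanded through order $\aho^{-4}$~\cite{john12,yin14}. Less is
known about the condensate fraction. Daily, Yin and Blume~\cite{daily}
obtained its $x^2$ and $x^3$ terms and wrote the next one as
\begin{equation}
\big[\gamma_2^{(4)}(N-1)+\gamma_3^{(4)}(N-1)(N-2)
+\gamma_4^{(4)}(N-1)(N-2)(N-3)\big]x^4 .
\label{form}
\end{equation}
They found $\gamma_2^{(4)}=0.406786$ from the exact two-body
solution~\cite{busch} but did not determine $\gamma_3^{(4)}$ and
$\gamma_4^{(4)}$. They also identified a non-universal correction
$2(N-1)\,{\rm Re}\,D_0$, where $D_0$ is computed by solving the trapped
two-body problem for the potential at hand. To our knowledge, this
expansion has not been carried further.

This work completes the fourth order. We determine $\gamma_3^{(4)}$ and
$\gamma_4^{(4)}$, replace $D_0$ by free-space quantities, and supply the
finite-range terms of order $\aho^{-4}$ that the earlier expression lacks.
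We then derive the terms proportional to $x^5\ln|x|$ and $aD/\aho^5$. The
results are collected in Eq.~(\ref{final}). They are derived within
perturbation theory at fixed $N$, and we do not prove bounds on the
remainder. The coefficients are given by exact expressions. Their decimal
values were obtained by summing the series by hand.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:three} treats
three bosons and yields $\gamma_3^{(4)}$. Section~\ref{sec:N} turns to
arbitrary $N$ and to the non-universal terms, and Sec.~\ref{sec:concl}
summarizes. Appendix~\ref{app:A} diagonalizes the density matrix, and
Appendices~\ref{app:B} and \ref{app:C} evaluate the sums.

\section{System Hamiltonian and definitions}
\label{sec:def}

We set $\hbar=m=\omega=\aho=1$ and consider
\begin{equation}
H=\sum_j\tfrac12\left(-\nabla_j^2+r_j^2\right)+\sum_{j<k}V_{\rm tb}(r_{jk}).
\end{equation}
The range $r_0$ of $V_{\rm tb}$, the scattering length $a$ and $|D|^{1/4}$
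are small compared to $\aho$. We assume that there are no bound states in
free space. The condensate fraction $N_0/N$ is the largest eigenvalue of
the one-body density matrix of the ground state $\Psi$, normalized to unit
trace~\cite{po}. Equivalently,
\begin{equation}
N_0/N=\max_\phi\ \la\Psi|P_\phi|\Psi\ra/\la\Psi|\Psi\ra ,
\label{var}
\end{equation}
where $P_\phi$ projects particle 1 onto the orbital $\phi$.

Let $\varphi(r)$ be the zero-energy scattering solution, equal to $1-a/r$
outside the potential. Tan's parameter $u_0$~\cite{tan} and the effective
range $r_e$~\cite{bethe} are given by
\begin{equation}
u_0=\int\big[\varphi-(1-a/r)\big]d^3r,\qquad
-2\pi a^2r_e=\int\big[\varphi^2-(1-a/r)^2\big]d^3r .
\label{u0}
\end{equation}
The combination that will matter most is
\begin{equation}
b=u_0+\pi a^2r_e=\frac12\int\left[\frac{a^2}{r^2}-(1-\varphi)^2\right]d^3r .
\label{bdef}
\end{equation}

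We divide all wave functions by the non-interacting ground state. That
state is then the function $1$, and $\la\cdots\ra$ is a Gaussian average.
We write $\la\cdots\ra_j$ for the average over particle $j$ alone and
$Q_j=1-\la\cdots\ra_j$. The oscillator Hamiltonian $H_0$ is measured from
its ground state, and $R$ is its inverse on the excited states, with
$R\,1=0$. With $L_n\equiv L_n^{(1/2)}$, the $s$-wave states are $L_n(r_j^2)$
for one particle and $L_n(r_{12}^2/2)$ for the relative motion. Both have
energy $2n$ and squared norm $c_n=(3/2)_n/n!$.

The regularized pseudopotential~\cite{hy} is $gV$, where
\begin{equation}
g=\sqrt{2/\pi}\,x,\qquad V=\sum_{j<k}v_{jk},\qquad
v_{12}=(2\pi)^{3/2}\delta({\bf r}_{12})=\sum_{n\ge0}L_n(r_{12}^2/2).
\end{equation}
It is understood that $v_{jk}$ acts on the regular part
$\partial_{r_{jk}}(r_{jk}\Psi)$ of the wave function. We need the functions
\begin{gather}
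w=\la v_{12}\ra_2=2^{3/2}e^{-r^2}=\sum_{n\ge0}2^{-n}L_n(r^2),\qquad
\sigma=Rw,\qquad\sigma'=R\sigma,\nonumber\\
h=Rv_{12},\qquad F=Q_1Q_2v_{12},\qquad
S=RF=h-\sigma(r_1)-\sigma(r_2),\qquad U=RS .
\end{gather}
The regular part of $h$ at contact is $h_0=\ln2-1$~\cite{busch}.

Two-body functions such as $F$, $S$ and $U$ also serve as symmetric
matrices on the excited one-particle states. Thus $S\sigma$ is a matrix
acting on a vector, whereas $w\sigma$ is a pointwise product. The matrix of
multiplication by a function $\chi$ is denoted by $[\chi]$, so that
$F=[w]$. Finally, we define
\begin{equation}
\Lambda_p(z)=\sum_{n\ge1}\frac{c_nz^n}{(2n)^p},\qquad
T_p=\Lambda_p(1)-2\Lambda_p(\tfrac14),\qquad
\alpha=\la w\sigma\ra=\Lambda_1(\tfrac14).
\end{equation}
Then $\|S\|^2=T_2$, $\la S|U\ra=T_3$, $\|U\|^2=T_4$ and
$\|\sigma\|^2=\Lambda_2(\frac14)$. In closed form,
$\alpha=\sqrt{4/3}+\ln(8-4\sqrt3)-1$ and
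$\Lambda_2(1)=\pi^2/24+\ln2-\frac12\ln^22$~\cite{john12,daily}.

Any symmetric state can be sorted by the number of excited particles,
\begin{equation}
\Psi=1+\sum_js(j)+\sum_{j<k}d(jk)+\sum_{j<k<l}e(jkl)+\cdots ,
\label{amps}
\end{equation}
where each amplitude averages to zero in each of its arguments. Suppose all
amplitudes are small. The ground-state element of the density matrix is
then $1-\|s\|^2-(N-1)\|d\|^2-\cdots$, and the off-diagonal elements add
$\|s\|^2$ to the largest eigenvalue. To second order in the amplitudes,
\begin{equation}
1-N_0/N=(N-1)\|d\|^2+\tbinom{N-1}{2}\|e\|^2+\cdots .
\label{quad}
\end{equation}
To first order in $g$ we have $\Psi=1-g\sum h_{jk}$, so that
$s=-(N-1)g\sigma$ and $d=-gS$. Equation~(\ref{quad}) then gives the known
leading depletion, $(N-1)T_2g^2=0.420004(N-1)x^2$.

\section{Trapped three-body system}
\label{sec:three}

For $N=3$, Appendix~\ref{app:A} carries Eq.~(\ref{quad}) two orders further:
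\begin{align}
1-N_0/N={}&2\|d\|^2+\|e\|^2-4\la s|ds\ra-6\|ds\|^2-2\la d\otimes s|e\ra
\nonumber\\
&+2\|s\|^4-5\|s\|^2\|d\|^2-6\|d\|^4+{\cal O}(g^5).
\label{lam3}
\end{align}
We write $\Psi=1+\sum_n g^n\psi_n$ with $\la\psi_n\ra=0$, and label the
amplitudes of $\psi_n$ by $s_n$, $d_n$ and $e_n$. The third-order wave
function enters Eq.~(\ref{lam3}) only through $\la d_1|d_3\ra$.

Acting with $V$ on a state without center-of-mass excitation gives a state
of the form
\begin{equation}
{\cal V}[f]=\sum_{\rm pairs}v_{12}\sum_mf_mL_m(\varrho^2/2),\qquad
\boldsymbol\varrho=({\bf r}_1+{\bf r}_2-2{\bf r}_3)/\sqrt3 .
\end{equation}
A similar expansion in the states of the third particle was used for
trapped fermions in Ref.~\cite{kd}. We define sequences $f^{(p)}$ and
$y^{(p)}$ by
\begin{equation}
VR^pV1={\cal V}[f^{(p)}],\qquad
VR^{p-1}\sum_{j<k}S_{jk}={\cal V}[y^{(p)}],
\label{seq}
\end{equation}
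where the second state is projected onto the center-of-mass ground state.
We abbreviate $f\equiv f^{(1)}$. We also use the bilinear forms
\begin{equation}
(f,f')=\sum_mc_mf_mf'_m,\qquad
B_p(f,f')=\tfrac13\la{\cal V}[f]|R^p|{\cal V}[f']\ra .
\end{equation}
Appendix~\ref{app:B} gives these quantities explicitly. Note that
$VX={\cal V}[f']$ implies $\la X|{\cal V}[f]\ra=3(f',f)$.

The first- and second-order energies are $3g$ and $-3f_0g^2$.
Rayleigh-Schr\"odinger theory therefore gives
\begin{equation}
\psi_1=-RV1,\qquad\psi_2=R{\cal V}[f]-3R^2V1,\qquad
\psi_3=-R\big[(V-3)\psi_2+3f_0\psi_1\big].
\end{equation}
We have $s_1=-2\sigma$, $d_1=-S$ and $e_1=0$. In
$\la d_1|d_3\ra=-\frac13\la\sum S_{jk}|\psi_3\ra$ we let $R$ and $V$ act to
the left and use Eq.~(\ref{seq}). This gives
\begin{align}
\la d_1|d_3\ra&=B_1(y^{(2)},f)-3(y^{(2)},f^{(2)})-3(y^{(3)},f)+9T_4-3f_0T_3,
\label{d1d3}\\
\|\psi_2\|^2&=3B_2(f,f)-18(f,f^{(3)})+27f_0^{(4)} .
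\label{psi2}
\end{align}
Averaging $H_0\psi_2$ over one and over two particles yields
\begin{equation}
d_2=Y+h_0S-U,\qquad s_2=R\,(2h_0w+4w\sigma+2Sw-4\sigma),
\label{d2}
\end{equation}
where
\begin{equation}
Y=RQ_1Q_2(Z-2h),\qquad Z=2v_{12}\sigma(r_1)+2[w(r_1)+w(r_2)]h .
\label{Y}
\end{equation}
We eliminate $\|e_2\|^2$ through
$\|\psi_2\|^2=3\|s_2\|^2+3\|d_2\|^2+\|e_2\|^2$. The coefficient of $g^4$ in
Eq.~(\ref{lam3}) becomes
\begin{align}
\Gamma_3={}&4\la d_1|d_3\ra+\|\psi_2\|^2-\|d_2\|^2-3\|s_2\|^2
-16\la s_2|S\sigma\ra-16\la\sigma|d_2\sigma\ra\nonumber\\
&-24\|S\sigma\|^2-4\la S\otimes\sigma|\psi_2\ra
+32\|\sigma\|^4-20T_2\|\sigma\|^2-6T_2^2 .
\label{G3}
\end{align}

Every term in Eq.~(\ref{G3}) is finite. The slowest series, $B_1(y^{(2)},f)$
and $B_2(f,f)$, have terms that fall off as $k^{-3/2}$ with the excitation
energy $2k$. Hence $\Gamma_3$ needs no three-body parameter, unlike the
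energy at the same order~\cite{yin14}. Table~\ref{tab1} gives
$\Gamma_3\approx7.324$. Comparison with Eq.~(\ref{form}) at $N=3$ yields
\begin{equation}
\gamma_3^{(4)}=-\frac{2}{\pi^2}\Gamma_3-\gamma_2^{(4)}\approx-1.891 .
\label{g34}
\end{equation}
The full $x^4$ coefficient for three bosons is thus $-2.968$. The two-body
term alone would give $+0.814$.

\begin{table}[b]
\caption{Quantities that enter Eqs.~(\ref{G3}) and (\ref{G4}).}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lr|lr|lr}
$T_2$&0.659741&$B_1(y^{(2)},f)$&4.22152&$\la\sigma|d_2\sigma\ra$&0.03637\\
$T_3$&0.144208&$B_2(f,f)$&3.31161&$\|S\sigma\|^2$&0.00469\\
$T_4$&0.056197&$(y^{(2)},f^{(2)})$&0.85515&$\la S\otimes\sigma|\psi_2\ra$&0.21385\\
$\alpha$&0.224037&$(y^{(3)},f)$&0.17219&$\|\tau\|^2$&0.4584\\
$\|\sigma\|^2$&0.102207&$(f,f^{(3)})$&0.41278&$\tr U{\cal K}_3$&0.1240\\
$f_0$&0.141221&$\la d_1|d_3\ra$&1.58416&$\tr\tau\{{\cal A}_1,U\}$&0.2889\\
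$f_0^{(4)}$&0.151894&$\|\psi_2\|^2$&6.60597&$\tr{\cal A}_2\{S,U\}$&0.0118\\
$\|s_2\|^2$&0.05313&$\|d_2\|^2$&0.3433&$\tr USFS$&0.0408\\
$\la s_2|S\sigma\ra$&$-0.00374$&$\|Y\|^2$&0.6482&$\tr S^4$&0.0337
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Weakly-interacting trapped $N$-boson gas}
\label{sec:N}

Subsection~\ref{sec:Na} completes the zero-range result.
Subsections~\ref{sec:Nb} and \ref{sec:Nc} add the effects of short-distance
two- and three-body physics.

\subsection{Perturbative treatment}
\label{sec:Na}

By the linked-cluster theorem, the $g^n$ term of the density matrix involves
particle 1 and at most $n$ others. The $g^n$ term of $N_0/N$ is therefore a
polynomial in $N$ of degree at most $n$, and it vanishes at $N=1$. Its
highest powers are isolated by the limit $N\to\infty$ at fixed $\lambda=Ng$.
In this limit $N-N_0$ stays finite and is given by number-conserving
Bogoliubov theory~\cite{cd}. The degree is thus at most $n-1$, which
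confirms the form of Eq.~(\ref{form}). Moreover, $\gamma_4^{(4)}$ is fixed
by the $\lambda^4$ term of the Bogoliubov depletion.

The normalized condensate orbital obeys the Gross-Pitaevskii equation
$(H_0+\lambda w\phi^2-\mu)\phi=0$. Its solution through second order is
\begin{equation}
\phi=1-\lambda\sigma+\lambda^2\big(\chi-\tfrac12\|\sigma\|^2\big),\qquad
\chi=R(3w\sigma-\sigma),\qquad\mu=\lambda-3\alpha\lambda^2 .
\end{equation}
The excited oscillator states are mapped isometrically onto the orthogonal
complement of $\phi$ by
\begin{equation}
{\cal B}=Q+\lambda|1\ra\la\sigma|
-\lambda^2\big(|1\ra\la\chi|+\tfrac12|\sigma\ra\la\sigma|\big)
+{\cal O}(\lambda^3).
\end{equation}
The normal and anomalous matrices of the Bogoliubov Hamiltonian are
${\cal A}={\cal B}^T(H_0+2\lambda w\phi^2-\mu){\cal B}$ and
${\cal K}=\lambda{\cal B}^Tw\phi^2{\cal B}$. We expand them in powers of
$\lambda$ and write $p\vee q=Q_1Q_2(p\otimes q+q\otimes p)$. The
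coefficients are ${\cal A}_0=H_0$ and
\begin{gather}
{\cal A}_1=2F-1,\qquad
{\cal A}_2=-4[w\sigma]+3\alpha+\tfrac32\,\sigma\vee w,\nonumber\\
{\cal K}_1=F,\qquad{\cal K}_2=-2[w\sigma]+\sigma\vee w,\nonumber\\
{\cal K}_3=\big[w(\sigma^2+2\chi-\|\sigma\|^2)\big]
-\tfrac52\,\sigma\vee(w\sigma)-\chi\vee w+\sigma\otimes\sigma .
\label{AK}
\end{gather}

The Bogoliubov ground state is
$\exp(\frac12\sum{\cal T}_{pq}\hat a_p^\dagger\hat a_q^\dagger)|0\ra$, with
\begin{equation}
\{{\cal A},{\cal T}\}+{\cal K}+{\cal TKT}=0,\qquad
N-N_0=\tr\frac{{\cal T}^2}{1-{\cal T}^2}.
\end{equation}
The operator $\{H_0,\cdot\}$ is the two-particle $H_0$, so it is inverted by
$R$. We find ${\cal T}=-\lambda S+\lambda^2\tau+\lambda^3\tau_3+\cdots$ with
\begin{align}
\tau&=R\big(\{{\cal A}_1,S\}-{\cal K}_2\big)=Y-3\,\sigma\otimes\sigma,
\nonumber\\
\tau_3&=-R\big({\cal K}_3+\{{\cal A}_1,\tau\}-\{{\cal A}_2,S\}+SFS\big).
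\end{align}
The second form of $\tau$ follows from
$Q_1Q_2Z=2[w\sigma]+2\{F,S\}+2\,\sigma\vee w$ and
$R(\sigma\vee w)=\sigma\otimes\sigma$.

The $\lambda^4$ coefficient of $N-N_0$ is
$\|\tau\|^2-2\tr S\tau_3+\tr S^4$. Using $RS=U$, it becomes
\begin{equation}
\Gamma_4=\|\tau\|^2+2\tr U{\cal K}_3+2\tr\tau\{{\cal A}_1,U\}
-2\tr{\cal A}_2\{S,U\}+2\tr USFS+\tr S^4 .
\label{G4}
\end{equation}
These traces converge without counterterms, and they are evaluated in
Appendix~\ref{app:C}. Table~\ref{tab1} gives $\Gamma_4\approx1.376$, and so
\begin{equation}
\gamma_4^{(4)}=-\frac4{\pi^2}\Gamma_4\approx-0.558 .
\label{g44}
\end{equation}

\subsection{Non-universal two-body contributions}
\label{sec:Nb}

It is convenient to introduce the third-order quantities
\begin{equation}
\upsilon=\frac{u_0}{(2\pi)^{3/2}},\qquad
\kappa=\frac{\pi a^2r_e}{(2\pi)^{3/2}},\qquad
\beta=\upsilon+\kappa=\frac{b}{(2\pi)^{3/2}} .
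\end{equation}
A finite range affects $N_0/N$ in two ways.

First, outside the potential the wave function is that of a pseudopotential
with $a(k)=a+\frac12a^2r_ek^2$~\cite{bg,btj}. Equation~(\ref{quad}) is
quadratic in the amplitudes, so this correction is needed only to third
order in $\Psi$. To that order $k^2=3/2$, which amounts to $g\to g+3\kappa$.
As in Ref.~\cite{daily}, $N_0/N$ changes by $-6(N-1)T_2\kappa g$.

Second, inside the potential the factor $1-a/r_{jk}$ of this wave function
is replaced by $\varphi(r_{jk})$. Corrections to this replacement contribute
at fifth order, because terms linear in ${\bf r}_{jk}$ average to zero. By
Eq.~(\ref{u0}), the replacement adds $\upsilon v_{jk}\Psi$ to $\Psi$ in any
integral against a smooth function. In any integral of $|\Psi|^2$ over
${\bf r}_{jk}$ it adds $-2\kappa\la\Psi|v_{jk}|\Psi\ra$, with regular parts
taken on both sides.

In the numerator of Eq.~(\ref{var}), the first rule applies to the pairs
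that contain particle 1 and the second rule to all other pairs. In the
denominator, the second rule applies to every pair. Since Eq.~(\ref{var}) is
stationary in $\phi$, the change of $\phi$ can be ignored. The shift of
$N_0/N$ is therefore
\begin{equation}
2\upsilon(N-1)\la P_\phi\Psi|v_{12}|\Psi\ra
+2\kappa\left[\tbinom N2\la\Psi|v_{12}|\Psi\ra
-\tbinom{N-1}2\la P_\phi\Psi|v_{23}|P_\phi\Psi\ra\right].
\label{inner}
\end{equation}
The brackets are needed to first order in $g$, where
$\phi=1-(N-1)g\sigma$ and
\begin{equation}
P_\phi\Psi=1-g\Big[(N-1)\sigma(r_1)+\sum_{j>1}\sigma(r_j)
+\sum_{1<j<k}h_{jk}\Big].
\end{equation}
The average $\la v_{12}h_{jk}\ra$ equals $h_0$, $\alpha$ or $0$ when the two
pairs share two, one or no particles. Also
$\la v_{12}\sigma(r_1)\ra=\alpha$. Hence
\begin{align}
\la P_\phi\Psi|v_{12}|\Psi\ra&=1-g[h_0+2\alpha+4\alpha(N-2)],\nonumber\\
\la\Psi|v_{12}|\Psi\ra=\la P_\phi\Psi|v_{23}|P_\phi\Psi\ra
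&=1-g[2h_0+4\alpha(N-2)] .
\end{align}
Adding the two effects gives the complete finite-range correction through
fourth order,
\begin{equation}
\delta(N_0/N)=2(N-1)\beta\,\big\{1-g[h_0+2\alpha+4\alpha(N-2)]\big\}
-2(N-1)\kappa g\,(3T_2+h_0-2\alpha).
\label{fr}
\end{equation}

The parameter $D_0$ of Ref.~\cite{daily} is the overlap of the
non-interacting ground state with the difference between the normalized
finite- and zero-range two-body states. The same two rules give
\begin{equation}
D_0=\upsilon(1-gh_0)+\kappa(1-2gh_0)+\cdots
=\frac{b}{(2\pi)^{3/2}\aho^3}+{\cal O}(\aho^{-4}).
\end{equation}
Thus $D_0$ is fixed by free-space scattering. Equation~(\ref{fr}) exceeds
the finite-range terms in the final expression of Ref.~\cite{daily} by
$-4\alpha g(N-1)[\upsilon+2(N-2)\beta]$. This difference is of the same
order as Eq.~(\ref{form}), and its second part is a three-body effect.

Equation~(\ref{fr}) can be tested on a weak Gaussian potential proportional
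to $e^{-r^2/(2r_0^2)}$. Ordinary perturbation theory gives the depletion
$(N-1)g^2z^{3/2}[\Lambda_2(z)-2\Lambda_2(z/4)]$ with $z=(1+r_0^2)^{-2}$. For
small $r_0$ this is
\begin{equation}
(N-1)g^2\big[T_2-\sqrt2\,r_0-(3T_2+h_0-2\alpha)r_0^2+\cdots\big].
\end{equation}
The Born approximation gives $b=4\sqrt\pi a^2r_0$ and $a^2r_e=-2ar_0^2$.
With these values, Eq.~(\ref{fr}) reproduces both corrections.

\subsection{Three-body contributions}
\label{sec:Nc}

At small three-body hyperradius ${\cal R}$, the $n$th-order wave function
behaves as ${\cal R}^{-n}$. A logarithm and the hypervolume $D$ first appear
at $n=4$~\cite{tan}. Products of total order five are integrable with the
measure ${\cal R}^5d{\cal R}$. At fifth order, logarithms and $D$ can
therefore enter $N_0/N$ only through the fourth-order wave function.

There they act as a contact interaction
${\cal D}\sum_{j<k<l}\delta({\bf r}_{jk})\delta({\bf r}_{kl})$. Its strength
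follows from Eq.~(5) of Ref.~\cite{tan}, according to which the energy of
three bosons in a periodic box of side $L$ contains
$[D-64\pi(4\pi-3\sqrt3)a^4\ln(L/|a|)]/L^6$. The logarithm arises at
distances much smaller than the confinement length. In the trap we thus have
\begin{equation}
{\cal D}=D-64\pi(4\pi-3\sqrt3)\,a^4\ln(\aho/|a|),
\end{equation}
up to terms that contain neither $D$ nor a logarithm.

Averaging the interaction over the third particle shows that it changes the
pair amplitude by $\delta d=-(N-2){\cal D}(2\pi)^{-3}R[w^2]$. By
Eq.~(\ref{quad}), $N_0/N$ changes by $2(N-1)g\la S|\delta d\ra$, which
involves $\tr U[w^2]$. On the diagonal,
$U({\bf r},{\bf r})=\Lambda_2(1)-2\sigma'(r)$. Together with
$w^2=8\cdot3^{-3/2}\sum_n(2/3)^nL_n(r^2)$, this gives
\begin{equation}
\delta(N_0/N)=-(N-1)(N-2)\,
\frac{2\big[\Lambda_2(1)-2\Lambda_2(\frac13)\big]}{3^{3/2}\pi^3}\,g\,{\cal D},
\label{log}
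\end{equation}
where $\Lambda_2(1)-2\Lambda_2(\frac13)=0.582363$.

\section{Conclusions}
\label{sec:concl}

We combine Eqs.~(\ref{g34}), (\ref{g44}), (\ref{fr}) and (\ref{log}) with the
$x^2$, $x^3$ and two-body $x^4$ terms of Ref.~\cite{daily}. The condensate
fraction is
\begin{align}
\frac{N_0}N={}&1-0.420004(N-1)x^2
+(N-1)\big[-0.373241+0.43946(N-2)\big]x^3\nonumber\\
&+(N-1)\big[0.406786-1.891(N-2)-0.558(N-2)(N-3)\big]x^4\nonumber\\
&+0.126987(N-1)\frac{b}{\aho^3}
\Big\{1-\big[0.112678+0.715023(N-2)\big]x\Big\}
-0.389706(N-1)\frac{r_ea^3}{\aho^4}\nonumber\\
&+(N-1)(N-2)\left[8.548\,x^5\ln\frac1{|x|}-0.005768\,\frac{aD}{\aho^5}\right]
+{\cal O}(\aho^{-5}).
\label{final}
\end{align}
The remaining terms of order $\aho^{-5}$ contain neither a logarithm nor
$D$. We have not calculated them.

Through fourth order, the three free-space numbers $a$, $r_e$ and $b$
determine the condensate fraction for every particle number and trap
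frequency. The energy at this order depends on $D$ but not on $b$. For the
condensate fraction the opposite holds.

As an example, hard spheres have $r_e=2a/3$ and $b=4\pi a^3/3$, so that no
free parameter remains:
\begin{align}
\frac{1-N_0/N}{N-1}={}&0.420004\,x^2-\big[0.15868+0.43946(N-2)\big]x^3
\nonumber\\
&-\big[0.08705-2.271(N-2)-0.558(N-2)(N-3)\big]x^4\nonumber\\
&-8.548(N-2)\,x^5\ln(1/x)+{\cal O}(x^5).
\end{align}
This expression can serve as a benchmark for Monte Carlo and basis-set
calculations.

\appendix

\section{Diagonalization of the three-body density matrix}
\label{app:A}

We insert $\phi\propto1+\eta$, with $\la\eta\ra=0$, into Eq.~(\ref{var}).
For the state (\ref{amps}) with $N=3$,
\begin{equation}
\la\Psi|P_\phi|\Psi\ra=
\frac{(1+\la\eta|s\ra)^2+2\|s+d\eta\|^2+\|d+e\eta\|^2}{1+\|\eta\|^2},
\end{equation}
where $e\eta$ denotes contraction in one argument. The amplitudes $s$ and
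$d$ are of order $g$, and $e$ is of order $g^2$. The maximum lies at
$\eta=s+\delta$ with $\delta={\cal O}(g^2)$. Through fourth order, the right
hand side equals
\begin{align}
&1+3\|s\|^2+\|d\|^2+4\la s|ds\ra+2\|ds\|^2+2\la d\otimes s|e\ra\nonumber\\
&\qquad-(2\|s\|^2+\|d\|^2)\|s\|^2+4\la\delta|ds\ra-\|\delta\|^2 .
\end{align}
The last two terms are largest at $\delta=2ds$, where they equal
$4\|ds\|^2$. Dividing by $\la\Psi|\Psi\ra=1+3\|s\|^2+3\|d\|^2+\|e\|^2$ gives
Eq.~(\ref{lam3}).

\section{Determination of the three-body sums}
\label{app:B}

At $r_{12}=0$ we have $r_{13}=r_{23}=\sqrt3\varrho/2$. The multiplication
theorem for Laguerre polynomials shows that $2R^pv_{13}$ then has the
coefficients
\begin{equation}
A_m^{(p)}=2\sum_{n\ge\max(m,1)}\binom{n+1/2}{n-m}\frac{3^m}{4^n(2n)^p}
\end{equation}
in the basis $L_m(\varrho^2/2)$. They satisfy $A_0^{(p)}=2\Lambda_p(\frac14)$
and, for $m\ge1$,
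\begin{equation}
A_m^{(1)}=\int_0^1t^{m-1}\sqrt{1+t/3}\;dt,\qquad
A_m^{(p-1)}=2mA_m^{(p)}+\frac{2m+3}3A_{m+1}^{(p)} .
\end{equation}
Projection onto the center-of-mass ground state maps $L_n(r_3^2)$ to
$(2/3)^nL_n(\varrho^2/2)$. For particles 1 and 2 at contact, $\varrho$ is
replaced by $\varrho/2$. Equation~(\ref{seq}) therefore gives
\begin{gather}
f_m^{(p)}=A_m^{(p)}+\delta_{m0}\Lambda_p(1),\qquad y_0^{(p)}=T_p,\nonumber\\
y_m^{(p)}=(1-2\cdot9^{-m})A_m^{(p)}-2\cdot3^{-m}(2m)^{-p}\quad(m\ge1),
\end{gather}
where $\Lambda_1(1)$ stands for $h_0$.

The form $B_p$ has a direct part, from equal pairs, and an exchange part:
\begin{equation}
B_p(f,f')=\sum_mc_mG_m^{(p)}f_mf'_m+2\sum_{m,n}K_{mn}^{(p)}f_mf'_n .
\label{Bp}
\end{equation}
Here $G_0^{(p)}=\Lambda_p(1)$. For $m\ge1$,
$G_m^{(1)}=-\sqrt\pi\,\Gamma(m)/\Gamma(m-\frac12)$ is the regular part of the
two-body Green function~\cite{busch}, and
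$G_m^{(2)}=-\frac12\,dG_m^{(1)}/dm$.

To find $K^{(p)}$, we take $f_m=t^m$. In the Bargmann representation, the
corresponding state is $\exp(-\frac12zMz)$ with $M={\rm diag}(1,t)$ in its
own Jacobi coordinates. The overlap of two such states in the shell of
energy $2k$ is the coefficient of $X^k$ in $\det(1-XMM')^{-3/2}$. Different
Jacobi sets are related by a rotation with $\cos^2\theta=1/4$. Hence, for
$p=1,2$,
\begin{equation}
\sum_{m,n}K_{mn}^{(p)}q^mt^n=\int_0^1\frac{dX}{2X}
\left(-\frac{\ln X}2\right)^{p-1}
\left\{\Big[1-\frac X4(1+3q+3t+qt)+X^2qt\Big]^{-3/2}-1\right\}.
\label{K}
\end{equation}
In particular, $K_{0n}^{(p)}=c_nA_n^{(p)}/2$.

The slowly converging part of the double sum can be summed analytically.
With $\epsilon_m=1/(2m+1)$ and $\epsilon'_m=1/(4m^2-1)$,
\begin{equation}
f=\tfrac4{\sqrt3}\,\epsilon+\sqrt3\,\epsilon'+{\cal O}(m^{-3}),\qquad
y^{(2)}=\sqrt3\,\epsilon'+{\cal O}(m^{-4}).
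\end{equation}
Let $\Delta=(1-X)(1-qX)$ and $\Omega=1-X(1+3q)/4$. The replacement
$t^n\to\epsilon_n$ turns the power $[\cdots]^{-3/2}$ in Eq.~(\ref{K}) into
$\Omega^{-1}\Delta^{-1/2}$. The replacement $t^n\to\epsilon'_n$ turns it into
$-\Omega^{-2}\Delta^{1/2}$. The substitution $u^2=(1-X)/(1-qX)$ then gives,
for $m\ge1$,
\begin{align}
(K^{(1)}\epsilon)_m&=\frac1{2m}+\frac{2\pi}{3\sqrt3},&
(K^{(2)}\epsilon)_m&=I_m+\frac{J_m+3J_{m-1}}4,\nonumber\\
(K^{(1)}\epsilon')_m&=-\frac1{2m},&
(K^{(2)}\epsilon')_m&=-I_m-\frac{1-(8m-2)\theta_m}{4m}.
\end{align}
Here $\theta_n=\int_0^1u^{2n}du/(3+u^2)$, $J_m=2\sum_{n>m}\theta_n/n$ and
$I_m=[\psi(m+\frac12)-\psi(m)]/(4m)$, with $\psi$ the digamma function.

The remaining double sums converge rapidly. We summed the single series
through $m=12$ and added their tails with the Euler-Maclaurin formula. In
the order of Eq.~(\ref{Bp}), the results are
\begin{equation}
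B_1(y^{(2)},f)=-0.89391+2(2.55771),\qquad B_2(f,f)=1.74221+2(0.78470).
\end{equation}

\section{Determination of the one- and two-body sums}
\label{app:C}

In the partial wave $l$, with $\zeta=l+3/2$,
\begin{equation}
F_{nm}=\frac{2^{-n-m-l}(\zeta)_{n+m}}{\sqrt{n!\,m!\,(\zeta)_n(\zeta)_m}},
\qquad S_{nm}=\frac{F_{nm}}{2(n+m+l)},\qquad
U_{nm}=\frac{S_{nm}}{2(n+m+l)} ,
\end{equation}
where $n,m\ge1$ if $l=0$. Including the degeneracy $2l+1$, the waves
$l=0,1,2$ and $l\ge3$ contribute $0.0031$, $0.0295$, $0.0010$ and $0.0001$
to $\tr S^4$. They contribute $0.0035$, $0.0359$, $0.0012$ and $0.0002$ to
$\tr USFS$.

The one-body functions have geometrically decreasing coefficients in the
basis $L_n(r^2)$. We have $(w\sigma)_n=2^{-n}\omega_n$ and
$(w\sigma')_n=2^{-n}\omega'_n$, where $\omega_0=\alpha$,
$\omega'_0=\Lambda_2(\frac14)$ and
\begin{equation}
\omega_{n+1}-\omega_n=\frac{(4/3)^{n+3/2}-1}{2n+3},\qquad
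\omega'_{n+1}-\omega'_n=\frac{\omega_n}{2n+3}.
\end{equation}
The others follow from
\begin{gather}
(\sigma+Sw)_n=\tfrac12(\tfrac23)^nA_n^{(1)},\qquad
(\sigma'+Uw)_n=\tfrac12(\tfrac23)^nA_n^{(2)},\nonumber\\
S\sigma=R(w\sigma-Sw),\qquad S\sigma'=R(w\sigma'-S\sigma),\qquad
U\sigma=R(S\sigma-Uw).
\end{gather}

Next we expand $Z$ and $Z'=2[w(r_1)+w(r_2)]Rh$ in products of relative
states $(n,l)$ and center-of-mass states $(j,l)$. Averaging the Bargmann
state $v_{13}\sum_mt^mL_m$ over particle 3 gives a Gaussian in these two
coordinates. Its matrix $M$ has diagonal entries $M_1=(1+3t)/4$ and
$M_2=(3+t)/12$ and off-diagonal entry $M_3=(1-t)/4$. Symmetrization removes
odd $l$. With $c_n^l=(l+3/2)_n/n!$, the expansion coefficients are
\begin{equation}
C_{nj}^l(t)=2\sum_i\binom ni\binom ji
\frac{M_1^{n-i}M_2^{j-i}M_3^{2i+l}}{c_i^l}.
\end{equation}
They refer to states with squared norm $(2l+1)c_n^lc_j^l$ in the shell
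$k=n+j+l$. The coefficients of $Z'$ result from $t^m\to A_m^{(2)}$. The
coefficients $Z^l_{nj}$ of $Z$ result from $t^m\to A_m^{(1)}$ and the
addition of $\delta_{l0}3^{-j}A_j^{(1)}$.

The projector $Q_1Q_2$ removes the one-body parts, whose coefficients are
$4(w\sigma)_k+2(Sw)_k$ for $Z-2h$ and $2(w\sigma'+\sigma'+Uw)_k$ for $Z'$.
Table~\ref{tab2} lists the shell contributions $W_k$ to
$\|Q_1Q_2(Z-2h)\|^2$ and $W'_k$ to $\la Z'|Q_1Q_2(Z-2h)\ra$. For large $k$,
$W_k\simeq\sqrt{4k/\pi}\,(0.4024+3.103/k+\cdots)$ and
$W'_k\simeq1.115\,k^{-3/2}$. Higher terms of these expansions were matched
to the last tabulated shells. Separating $k\le10$ from the tail, we find
\begin{equation}
\|Y\|^2=\sum_k\frac{W_k}{(2k)^2}=0.5579+0.0903,\qquad
\la Z'|Y\ra=\sum_k\frac{W'_k}{2k}=0.7181+0.0160 .
\end{equation}

\begin{table}[t]
\caption{Shell contributions to the two-body sums.}
\label{tab2}
\begin{ruledtabular}
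\begin{tabular}{l|cccccccccc}
$k$&1&2&3&4&5&6&7&8&9&10\\ \hline
$W_k$&0.2085&3.6067&4.0932&3.9374&3.6567&3.4055&3.2142&3.0782&2.9852&2.9237\\
$W'_k$&0.2363&1.2290&0.8570&0.5483&0.3507&0.2318&0.1600&0.1157&0.0873&0.0685
\end{tabular}
\end{ruledtabular}
\end{table}

We further obtain $\la S|Y\ra=0.49483$, $\la U|Y\ra=0.10405$,
$\la\sigma|Y\sigma\ra=0.04732$, $\la\sigma|S\sigma\ra=0.020749$ and
$\la\sigma|U\sigma\ra=0.004584$. These fix $\|d_2\|^2$,
$\la\sigma|d_2\sigma\ra$ and $\|\tau\|^2$. Since $\psi_2$ has no
center-of-mass excitation, its overlap with $L_j(r_3^2)$ equals $2^j$ times
its overlap with the $j$th center-of-mass state of the pair. This gives
\begin{align}
\la S\otimes\sigma|\psi_2\ra&=\sum_{n,j\ge1}\frac{c_nc_jZ_{nj}^0}{8nj(n+j)}
-2\la\sigma|Y\sigma\ra-4\la\sigma|U\sigma\ra\nonumber\\
&=0.32682-0.09463-0.01834 .
\end{align}
Equation~(\ref{AK}) reduces the remaining traces to
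\begin{align}
\tr U{\cal K}_3&=\big\la w(\sigma^2+2\chi-\|\sigma\|^2)
(\Lambda_2(1)-2\sigma')\big\ra
-5\la w\sigma|U\sigma\ra-2\la\chi|Uw\ra+\la\sigma|U\sigma\ra\nonumber\\
&=0.16102-0.02418-0.01741+0.00458,\\
\tr\tau\{{\cal A}_1,U\}&=\la Z'|\tau\ra-4\la\sigma'|\tau w\ra-2\la U|\tau\ra
=0.5446-0.0751-0.1806,\\
\tr{\cal A}_2\{S,U\}&=-8\tr[w\sigma]SU+6\alpha T_3+3\la\sigma|\{S,U\}w\ra
=-0.19570+0.19385+0.01367 .
\end{align}
In the last line,
\begin{align}
\tr[w\sigma]SU&=\frac18\sum_m9^{-m}A_m^{(1)}\la L_mA^{(1)}A^{(2)}\ra
-\la w\sigma^2\sigma'\ra-\la w\sigma|S\sigma'+U\sigma\ra
-\alpha\Lambda_3(\tfrac14)\nonumber\\
&=0.066979-0.015406-0.016159-0.010952,
\end{align}
where $A^{(p)}$ denotes the function $\sum_nA_n^{(p)}L_n(\varrho^2/2)$.

We estimate the truncation errors of $\gamma_3^{(4)}$ and $\gamma_4^{(4)}$
to be below $10^{-3}$. This estimate is not a proven bound. The same
sequences and shell coefficients reproduce several published values:
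\begin{itemize}
\item With $(y^{(2)},f)=0.58080$, the $x^3$ coefficient for $N=3$ is
$(2/\pi)^{3/2}[4(y^{(2)},f)-12T_3-16\la\sigma|S\sigma\ra]=0.13243$.
Reference~\cite{daily} gives $0.13245$.
\item The Bogoliubov calculation gives
$\gamma_3^{(3)}=2(2/\pi)^{3/2}\la S|\tau\ra=0.43946$, as in
Ref.~\cite{daily}.
\item The two-body analog of Eq.~(\ref{lam3}) gives
$\gamma_2^{(4)}=0.406786$.
\item With $(f,f)=4.26796$, the third-order energy
$[3(f,f)-9f_0^{(2)}]g^3$ yields the three-body coefficient $2.7921$ of
Ref.~\cite{john12}.
\end{itemize}
One further comparison is only partly successful. For the fourth-order
five- and four-body energy coefficients we obtain $-11.13$ and $-21.8$,
whereas the numerical estimates of Ref.~\cite{yin14} are $-11.12(2)$ and
$-20.0(2)$. We have not traced the second difference. That coefficient
involves the finite part of the divergent series $\sum_kW_k/(2k)$, which
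does not enter the condensate fraction.

\end{document}
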